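\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PN}{\mathcal{P}^{N}}
\newcommand{\nPN}{\mathcal{P}_{\ge}^{N}}
\newcommand{\nPn}{\mathcal{P}_{\ge}^{n}}
\newcommand{\bx}{\boxplus_{\alpha}^{N}}
\newcommand{\EP}{\mathcal{E}_{\alpha}}
\newcommand{\FI}{\mathcal{I}_{\alpha}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[The rectangular convolution with a real parameter]{Real-rootedness of the rectangular convolution associated with a real Laguerre parameter}
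\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rectangular additive convolution of polynomials preserves non-negativity of the roots for every real value $\alpha\ge-1$ of its parameter and, in degree at least two, for no smaller value.
This settles a conjecture of Gribinski and Marcus, who treated the non-negative integers $\alpha$, for which there is a matrix model.
The proof combines a shifted intertwining relation, of the kind used by Bufetov and Kawamoto for Laguerre processes, with the Helton--Vinnikov theorem.
As consequences, we classify the root-preserving operators that commute with the Laguerre operator, and we obtain Weyl, Lidskii, Stam and entropy power inequalities for the convolution.
\end{abstract}

\maketitle

\section{Introduction}\label{s:1}

\subsection{Shifted intertwining relations and the rectangular convolution}\label{s:11}
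Our goal is to determine the real parameters for which the rectangular convolution of finite free probability preserves polynomials with non-negative roots.
This convolution describes the singular values of a sum of two randomly rotated $(N+\alpha)\times N$ matrices.
Its coefficients are rational in $\alpha$, so it remains defined when no such matrices exist.

We first recall how a real parameter is handled for Laguerre processes.
Bufetov and Kawamoto \cite{BuK25,BuK25b} link consecutive dimensions by a product $\Lambda_N^{N+1}\Lambda_{\alpha,N}^N$ of two Markov kernels.
The first kernel has a density proportional to $\prod_{i<j}(y_j-y_i)$ on the set $x_1\le y_1\le\cdots\le y_N\le x_{N+1}$.
It lowers the dimension and raises the parameter from $\alpha$ to $\alpha+1$.
The second has a density proportional to $\prod_{i<j}(y_j-y_i)\prod_ky_k^\alpha$ on the set $0\le y_1\le x_1\le\cdots\le y_N\le x_N$.
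It brings the parameter back to $\alpha$.
Each factor satisfies its own shifted intertwining relation, and each is positive for all real $\alpha>-1$, with or without a matrix model.
This is the idea that we take from their work.

Let $p(z)=\prod_k(z-x_k)$.
By the Dixon--Anderson integral \cite{And91}, the averages of $\prod_k(z-y_k)$ under the two kernels are
\begin{align}\label{:11a}
\Lambda_N^{N+1}p=\frac{p'}{N+1},\qquad
\Lambda_{\alpha,N}^Np=\frac{zp'+(\alpha+1)p}{N+\alpha+1}.
\end{align}
We take \eqref{:11a} as the definition of two operators on polynomials.
Applying one after the other gives a multiple of the Laguerre operator
\begin{align*}
D_\alpha=z\frac{d^2}{dz^2}+(\alpha+1)\frac{d}{dz}.
\end{align*}

Let $\PN$ be the set of monic real polynomials of degree $N$, and let $\nPN$ consist of those whose roots all lie in $[0,\infty)$.
We write $p\in\PN$ as $p(z)=\sum_{i=0}^N(-1)^ip_iz^{N-i}$.
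Let $[d]_k=d(d-1)\cdots(d-k+1)$ be the falling factorial.
Put $w_d(i,0)=w_d(0,j)=1$ and
\begin{align*}
w_d(i,j)=\frac{[d]_{i+j}}{[d]_i[d]_j}=\frac{[d-j]_i}{[d]_i}\qquad\text{for }i,j\ge1.
\end{align*}
For $\alpha\in\R\setminus\{-2,\ldots,-N\}$, the \emph{rectangular convolution} of $p,q\in\PN$ is
\begin{align}\label{:11b}
(p\bx q)(z)=\sum_{i+j\le N}(-1)^{i+j}\,w_N(i,j)\,w_{N+\alpha}(i,j)\,p_iq_j\,z^{N-i-j}.
\end{align}
Like the Laguerre semigroups, it is intertwined by the operators \eqref{:11a} with a shift of the parameter.
For $\alpha>-1$, we have (see Lemma~\ref{l:24})
\begin{align}
\Lambda_N^{N+1}(p\boxplus_\alpha^{N+1}q)&=(\Lambda_N^{N+1}p)\boxplus_{\alpha+1}^N(\Lambda_N^{N+1}q),\label{:11c}\\
\Lambda_{\alpha,N}^{N}(p\boxplus_{\alpha+1}^{N}q)&=(\Lambda_{\alpha,N}^{N}p)\bx(\Lambda_{\alpha,N}^{N}q).\label{:11d}
\end{align}

\subsection{Real-rootedness for a real parameter}\label{s:12}
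Suppose that $\alpha\in\{0\}\cup\N$, and that $p$ and $q$ are the characteristic polynomials of $X^*X$ and $Y^*Y$ for $(N+\alpha)\times N$ matrices $X$ and $Y$.
Then $p\bx q$ is the expected characteristic polynomial of $(X+VYU)^*(X+VYU)$, where $U$ and $V$ are independent Haar unitary matrices.
It is a finite version of the rectangular free convolution of Benaych-Georges \cite{Ben09}; see also \cite{Cue24,Gri24}.
Marcus, Spielman and Srivastava \cite{MSS22} proved that $\nPN$ is closed under $\bx$ for $\alpha=0$.
Gribinski and Marcus \cite{GrM22} introduced the general operation and proved the same for all $\alpha\in\N$.
They conjectured that the integrality of $\alpha$ is not needed; see also \cite{CMP25}.

Two kinds of partial result are known to us for non-integer $\alpha$.
The cases $\alpha=-1/2$ and $\alpha=1/2$ reduce to Walsh's theorem \cite{Wal22} for the polynomials $p(z^2)$ and $zp(z^2)$, respectively; the connection with even polynomials is developed by Campbell, Morales and Perales \cite{CMP25}.
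For every $\alpha>-1$, there is also a special class of polynomials $p$ for which the conclusion is known; see Remark~\ref{r:13}.
Our main result gives the exact range of the parameter.

\begin{theorem}\label{t:11}
Assume that $\alpha\ge-1$.
Then, for any $N\in\N$ and $p,q\in\nPN$, we have
\begin{align}\label{:12a}
p\bx q\in\nPN.
\end{align}
Conversely, if $N\ge2$, $\alpha<-1$ and $\alpha\notin\{-2,\ldots,-N\}$, then \eqref{:12a} fails for some $p,q\in\nPN$.
\end{theorem}

It follows that an operator commuting with $D_\alpha$ can be tested on a single polynomial.

\begin{corollary}\label{c:12}
Assume that $\alpha>-1$.
Let $T$ be a linear operator on the real polynomials of degree at most $N$ such that $TD_\alpha=D_\alpha T$.
Then $T(\nPn)\subset\nPn$ holds for all $1\le n\le N$ if and only if $Tz^N\in\nPN$.
\end{corollary}

\begin{remark}\label{r:13}
Let $\varphi(t)=e^{-ct}\prod_i(1-a_it)$, where $c,a_i\ge0$ and $\sum_ia_i<\infty$.
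Such functions are indexed by the same set as the boundary in \cite{BuK25b}.
The operators $\varphi(D_\alpha)$ are known to preserve non-negativity of the roots in all degrees; see Kozitsky and Wo{\l}owski \cite{KoW01}.
This gives \eqref{:12a} for $p=\varphi(D_\alpha)z^N$.
These polynomials do not exhaust $\nPN$: for $N\ge2$, already $(z-1)^N$ is not among them.
\end{remark}

The relations \eqref{:11c} and \eqref{:11d} do not prove Theorem~\ref{t:11} directly, because the operators \eqref{:11a} do not in general map onto $\nPN$.
We therefore shift the parameter in an auxiliary variable.
Let $\Pi_n$ be the space of complex polynomials in $u,v$ of total degree at most $n$.
For real $d>n-1$, define a linear functional on $\Pi_n$ by
\begin{align}\label{:12b}
L_d[u^iv^j]=\begin{cases}(-1)^i\,i!/[d]_i&\text{if }i=j,\\0&\text{if }i\ne j.\end{cases}
\end{align}
The dependence of \eqref{:11b} on $\alpha$ is carried by $L_{N+\alpha}$, and the main step is the following statement.

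\begin{theorem}\label{t:14}
Assume that $d>N-1$.
Let $A$ and $B$ be real positive semidefinite $N\times N$ matrices, and let $Z$ be a complex symmetric matrix whose imaginary part is positive definite.
Then
\begin{align*}
L_d[\det(Z+uA+vB)]\ne0.
\end{align*}
\end{theorem}

To prove it, we exchange a linear factor in $u$ for a first-order operator in $v$, while $d$ drops by one.
This operator is a M\"obius conjugate of the second operator in \eqref{:11a}.
Repeating the step handles products of a polynomial in $u$ and a polynomial in $v$.
We then pass to determinants without increasing the total degree, which is why the whole range $\alpha>-1$ is reached.

\subsection{Inequalities for the roots}\label{s:13}
For $p\in\nPN$, let $s(p)=(s_1(p)\ge\cdots\ge s_N(p))$ be the vector of non-negative square roots of the roots of $p$.
These numbers behave like singular values for every admissible $\alpha$.

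\begin{theorem}\label{t:15}
Assume that $\alpha\ge-1$.
Let $p,q\in\nPN$ and $r=p\bx q$.
Then there exist real symmetric $2N\times2N$ matrices $A$ and $B$ such that the characteristic polynomials of $A$, $B$ and $A+B$ are $p(z^2)$, $q(z^2)$ and $r(z^2)$.
In particular, for $i+j-1\le N$ and $I\subset\{1,\ldots,N\}$,
\begin{align}\label{:13a}
s_{i+j-1}(r)\le s_i(p)+s_j(q),\qquad
\sum_{k\in I}s_k(r)\le\sum_{k\in I}s_k(p)+\sum_{k=1}^{|I|}s_k(q).
\end{align}
\end{theorem}

Let $\alpha>-1$, and let $x_1,\ldots,x_N$ be the roots of $p\in\nPN$.
We call $p$ \emph{regular} if they are positive and distinct.
Define the entropy power and, for regular $p$, the Fisher information by
\begin{align*}
\EP(p)&=\Big(\prod_{i<j}(x_i-x_j)^2\prod_{i}x_i^{\alpha+1}\Big)^{\frac1{N(N+\alpha)}},\\
\FI(p)&=\sum_{i=1}^N\frac1{x_i}\Big(\alpha+1+\sum_{j\ne i}\frac{2x_i}{x_i-x_j}\Big)^2.
\end{align*}

\begin{theorem}\label{t:16}
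Assume that $\alpha>-1$.
Then, for any $p,q\in\nPN$, we have
\begin{align}\label{:13b}
\EP(p\bx q)\ge\EP(p)+\EP(q).
\end{align}
In particular, $p\bx q$ is regular as soon as $p$ or $q$ is.
If both are regular, then
\begin{align}\label{:13c}
\frac1{\FI(p\bx q)}\ge\frac1{\FI(p)}+\frac1{\FI(q)}.
\end{align}
Equality holds in \eqref{:13b} and \eqref{:13c} when $p$ and $q$ are monic dilations of the Laguerre polynomial $L_N^{(\alpha)}$.
\end{theorem}

For the symmetric additive convolution, the analogues of \eqref{:13b} and \eqref{:13c} are due to Garza-Vargas, Srivastava and Stier \cite{GSS26}.
We follow their method, which Theorem~\ref{t:11} makes available here.
We do not address the extension to real $\alpha$ of the finer bound on the largest root in \cite{GrM22}.

\subsection{Organisation of this paper}
Section~\ref{s:2} collects the facts on stable polynomials and on the convolution that we need.
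In Section~\ref{s:3}, we establish the shifted intertwining relation for $L_d$ and prove Theorem~\ref{t:14}.
Theorem~\ref{t:11} and Corollary~\ref{c:12} are deduced in Section~\ref{s:4}.
Section~\ref{s:5} contains the proofs of the inequalities.

\section{Basic facts on stable polynomials and convolutions}\label{s:2}

\subsection{Stable and hyperbolic polynomials}
Let $\HH=\{z\in\C\,;\,\im z>0\}$.
A polynomial in $n$ variables is \emph{stable} if it has no zero in $\HH^n$.
The next lemma is standard.

\begin{lemma}\label{l:21}
If $F$ is stable, then $(\partial_i+\partial_j)F$ is stable or identically zero.
\begin{proof}
Fix all variables but the $i$-th in $\HH$.
The zeros in the remaining variable lie in the closed lower half-plane, so $\im(\partial_iF/F)\le0$ on $\HH^n$.
Hence the holomorphic function $(\partial_iF+\partial_jF)/F$ maps $\HH^n$ into the closed lower half-plane.
If it vanishes at some point, it is constant by the open mapping theorem.
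\end{proof}
\end{lemma}

We quote two theorems.
The first is Walsh's theorem on the symmetric additive convolution, and the second is the solution of the Lax conjecture.

\begin{lemma}[\cite{Wal22}; see also \cite{MSS22}]\label{l:22}
If $p,q\in\PN$ have only real roots, then so does
\begin{align*}
\sum_{i+j\le N}(-1)^{i+j}w_N(i,j)\,p_iq_j\,z^{N-i-j}.
\end{align*}
\end{lemma}

\begin{lemma}[\cite{HeV07,LPR05}]\label{l:23}
Let $F(z,u,v)$ be a real homogeneous polynomial of degree $n$ with $F(1,0,0)=1$.
Suppose that $z\mapsto F(z,u,v)$ has only real roots for all $u,v\in\R$.
Then there exist real symmetric $n\times n$ matrices $A$ and $B$ such that $F(z,u,v)=\det(zI+uA+vB)$.
\end{lemma}

\subsection{The convolution as a function of $D_\alpha$}
In this subsection, we assume that $\alpha>-1$.
For $p\in\PN$, set
\begin{align*}
\widehat p(t)=\sum_{i=0}^N\frac{(-1)^ip_i}{[N]_i[N+\alpha]_i}\,t^i.
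\end{align*}

\begin{lemma}\label{l:24}
For any $p,q\in\PN$, we have
\begin{align}\label{:22a}
p=\widehat p(D_\alpha)z^N,\qquad p\bx q=\widehat p(D_\alpha)q=\widehat q(D_\alpha)p.
\end{align}
The relations \eqref{:11c} and \eqref{:11d} hold.
Furthermore, $D_\alpha$ maps each element of $\mathcal P_\ge^{N+1}$ to a positive multiple of an element of $\nPN$.
\begin{proof}
The identities \eqref{:22a} follow from
\begin{align*}
D_\alpha^iz^{N-j}=[N-j]_i\,[N+\alpha-j]_i\,z^{N-i-j}.
\end{align*}
They show that the transform of $p\bx q$ is $\widehat p\,\widehat q$ modulo $t^{N+1}$.
For $i\le N$, the operators \eqref{:11a} multiply $p_i$ by $[N]_i/[N+1]_i$ and by $[N+\alpha]_i/[N+\alpha+1]_i$, respectively.
Thus they preserve the transform modulo $t^{N+1}$ when the parameters are shifted as in \eqref{:11c} and \eqref{:11d}, and these relations follow.

The operator $\Lambda_N^{N+1}$ maps $\mathcal P_\ge^{N+1}$ into $\nPN$ by Rolle's theorem.
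If $p\in\nPN$ has roots $x_i$, then
\begin{align*}
\frac{zp'(z)+(\alpha+1)p(z)}{zp(z)}=\frac{\alpha+1}{z}+\sum_{i=1}^N\frac1{z-x_i}.
\end{align*}
This is non-real for non-real $z$ and negative for $z<0$.
Hence $\Lambda_{\alpha,N}^N$ preserves $\nPN$, which gives the last assertion.
\end{proof}
\end{lemma}

\section{Non-vanishing of the functional $L_d$}\label{s:3}

\subsection{A shifted intertwining relation}
For $\zeta\in\C$, define an operator acting in the variable $v$ by
\begin{align*}
S_{d,\zeta}\,g=d\zeta g-(1+\zeta v)\,\partial_vg.
\end{align*}
It does not increase the total degree.

\begin{lemma}\label{l:31}
Suppose that $n\ge1$ and $d>n-1$.
Then, for any $g\in\Pi_{n-1}$ and $\zeta\in\C$, we have
\begin{align}\label{:31a}
d\,L_d[(\zeta+u)g]=L_{d-1}[S_{d,\zeta}\,g].
\end{align}
\begin{proof}
For $g=u^iv^j$, the identity reads
\begin{align*}
d\zeta L_d[u^iv^j]+dL_d[u^{i+1}v^j]=(d-j)\zeta L_{d-1}[u^iv^j]-jL_{d-1}[u^iv^{j-1}].
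\end{align*}
The first terms on the two sides vanish unless $j=i$, and then they agree because $d[d-1]_i=(d-i)[d]_i$.
The second terms vanish unless $j=i+1$, and then they agree because $[d]_{i+1}=d[d-1]_i$.
\end{proof}
\end{lemma}

The next lemma is Laguerre's theorem on polar derivatives, with a real number in place of the degree.

\begin{lemma}\label{l:32}
Let $m\ge0$ be an integer and $d>m$.
Let $h(v)=\prod_{j=1}^m(\eta_j+v)$, and suppose that $\zeta,\eta_1,\ldots,\eta_m\in\HH$.
Then there exist $\eta_1',\ldots,\eta_m'\in\HH$ such that
\begin{align*}
S_{d,\zeta}\,h=(d-m)\zeta\prod_{j=1}^m(\eta_j'+v).
\end{align*}
\begin{proof}
The polynomial $S_{d,\zeta}h$ has degree $m$ and leading coefficient $(d-m)\zeta$.
We may therefore assume that $m\ge1$, and we must exclude a zero $v$ with $\im v\ge0$.
At such a zero, put $G=h'(v)/h(v)=\sum_j(v+\eta_j)^{-1}$.
Then $d\zeta=(1+\zeta v)G$, so that $G\ne0$ and
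\begin{align}\label{:32a}
\im\frac dG=\im v+\im\frac1\zeta<\im v.
\end{align}
On the other hand, the Cauchy--Schwarz inequality gives
\begin{align*}
-\im G=\sum_{j=1}^m\frac{\im v+\im\eta_j}{|v+\eta_j|^2}\ge\frac{|G|^2}{m}\,\im v.
\end{align*}
Hence $\im(d/G)\ge(d/m)\im v\ge\im v$, which contradicts \eqref{:32a}.
\end{proof}
\end{lemma}

\begin{remark}
Put $x=\zeta/(1+\zeta v)$ and write $h(v)=x^{-m}p(x)$.
Then
\begin{align*}
S_{d,\zeta}\,h=\zeta x^{-m}\{xp'(x)+(d-m)p(x)\}.
\end{align*}
Thus, up to a constant, $S_{d,\zeta}$ is conjugate to the operator $\Lambda_{\alpha',m}^m$ of \eqref{:11a} with $\alpha'=d-m-1$.
The hypothesis $d>m$ is exactly the condition $\alpha'>-1$ under which the corresponding kernel of \cite{BuK25,BuK25b} is Markov.
\end{remark}

\subsection{Products of linear forms}
We first treat products in which the variables are separated.

\begin{lemma}\label{l:34}
Let $k,m\ge0$ be integers and $d>k+m-1$.
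Then, for any $\zeta_1,\ldots,\zeta_k,\eta_1,\ldots,\eta_m\in\HH$, we have
\begin{align*}
L_d\Big[\prod_{i=1}^k(\zeta_i+u)\prod_{j=1}^m(\eta_j+v)\Big]\ne0.
\end{align*}
\begin{proof}
We use induction on $k$, for all admissible $d$ at once.
For $k=0$, the value is $\eta_1\cdots\eta_m\ne0$.
If $k\ge1$, then $d>m$.
By Lemmas~\ref{l:31} and \ref{l:32}, the value equals
\begin{align*}
\frac{(d-m)\zeta_k}{d}\,L_{d-1}\Big[\prod_{i=1}^{k-1}(\zeta_i+u)\prod_{j=1}^m(\eta_j'+v)\Big]
\end{align*}
for some $\eta_j'\in\HH$.
Since $d-1>(k-1)+m-1$, the induction hypothesis applies.
\end{proof}
\end{lemma}

Factors containing both variables are handled by convexity, as in the usual argument for polynomials with a common interlacing.

\begin{proposition}\label{p:35}
Suppose that $d>N-1$ and $0\le n\le N$.
Then, for any $\zeta_i\in\HH$ and $a_i,b_i\ge0$, we have
\begin{align*}
L_d\Big[\prod_{i=1}^n(\zeta_i+a_iu+b_iv)\Big]\ne0.
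\end{align*}
\begin{proof}
Call a factor mixed if $a_ib_i>0$.
We use induction on the number of mixed factors, for all $n\le N$ at once.
If there is none, the product is a non-zero multiple of a product covered by Lemma~\ref{l:34}.

Otherwise, write the product as $(\zeta+au+bv)g$, where the first factor is mixed.
The induction hypothesis applies to $g$, to $(\eta+u)g$ and to $(\eta+v)g$, for every $\eta\in\HH$.
Thus $L_d[g]\ne0$, and the numbers
\begin{align*}
U=\frac{L_d[ug]}{L_d[g]},\qquad V=\frac{L_d[vg]}{L_d[g]}
\end{align*}
satisfy $\eta+U\ne0$ and $\eta+V\ne0$ for all $\eta\in\HH$.
This means that $\im U\ge0$ and $\im V\ge0$.
Therefore
\begin{align*}
\frac{L_d[(\zeta+au+bv)g]}{L_d[g]}=\zeta+aU+bV
\end{align*}
belongs to $\HH$, and in particular it is not zero.
\end{proof}
\end{proposition}

\subsection{Determinants}
The passage from products to determinants is a mixed determinant argument, in the spirit of Borcea and Br\"and\'en \cite{BoB08}.
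For $J\subset\{1,\ldots,N\}$, let $M_J$ be the principal submatrix of $M$ indexed by $J$, with $\det M_\emptyset=1$.

\begin{proof}[Proof of Theorem~\ref{t:14}]
A real congruence $M\mapsto C^{\mathsf T}MC$ with $C$ invertible preserves the hypotheses and multiplies the determinant by a positive constant.
By such a congruence we bring $A+B$ to the form $I_k\oplus0$.
Since $A$ and $B$ are positive semidefinite, both then vanish outside the leading $k\times k$ block, and an orthogonal transformation of this block diagonalises them together.
We may thus assume that $A=\diag(a_i)$ and $B=\diag(b_i)$ with $a_i,b_i\ge0$.

Put $h_J=L_d[\prod_{i\notin J}(a_iu+b_iv)]$.
Expansion in principal minors gives
\begin{align}\label{:33a}
L_d[\det(Z+uA+vB)]=\sum_Jh_J\det Z_J.
\end{align}
By Proposition~\ref{p:35}, the polynomial
\begin{align*}
H(\zeta_1,\ldots,\zeta_N)=\sum_Jh_J\prod_{i\in J}\zeta_i=L_d\Big[\prod_{i=1}^N(\zeta_i+a_iu+b_iv)\Big]
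\end{align*}
is stable.
Choose $\varepsilon>0$ so small that $Z'=Z-2\varepsilon\sqrt{-1}\,I$ still has a positive definite imaginary part.
A symmetric matrix with this property is invertible.
Hence $K(\eta)=\det(Z'+\diag(\eta_1,\ldots,\eta_N))$ is stable as well.
By Lemma~\ref{l:21}, the polynomial
\begin{align*}
R(\zeta,\eta)=\prod_{i=1}^N(\partial_{\zeta_i}+\partial_{\eta_i})\,\{H(\zeta)K(\eta)\}
\end{align*}
is stable or identically zero.

The polynomial $K$ is affine in each $\eta_i$.
On such polynomials, $1+\zeta_i\partial_{\eta_i}$ acts as the translation $\eta_i\mapsto\eta_i+\zeta_i$.
Also, $\partial_{\eta_i}$ deletes the $i$-th row and column of the determinant.
Therefore
\begin{align*}
R(\zeta,\eta)&=\sum_Jh_J\prod_{i\in J}(1+\zeta_i\partial_{\eta_i})\prod_{i\notin J}\partial_{\eta_i}K(\eta)\\
&=\sum_Jh_J\det\big(Z'+\diag(\zeta+\eta)\big)_J.
\end{align*}
The coefficient of $\zeta_1\cdots\zeta_N$ is $L_d[1]=1$, so $R$ is stable.
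Its value at the point with all coordinates equal to $\varepsilon\sqrt{-1}$ is the right-hand side of \eqref{:33a}, which is therefore not zero.
\end{proof}

\section{Real-rootedness of the rectangular convolution}\label{s:4}

\subsection{A determinantal formula}
We now separate the two weights in \eqref{:11b}.
The weight $w_N$ is absorbed into a determinant, and the weight $w_{N+\alpha}$ is produced by $L_{N+\alpha}$.

\begin{lemma}\label{l:41}
For any $p,q\in\nPN$, there exist real positive semidefinite $N\times N$ matrices $A$ and $B$ such that, for all $\alpha>-1$,
\begin{align}\label{:41a}
(p\bx q)(z)=L_{N+\alpha}\big[\det(zI-A-B+uA+vB)\big].
\end{align}
\begin{proof}
Let $x_i$ and $y_i$ be the roots of $p$ and $q$, and set
\begin{align*}
F(z,u,v)=\sum_{i+j\le N}w_N(i,j)\,p_iq_j\,z^{N-i-j}u^iv^j.
\end{align*}
For real $u$ and $v$, Lemma~\ref{l:22} applied to $\prod_i(z+ux_i)$ and $\prod_i(z+vy_i)$ shows that $F$ has only real roots in $z$.
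By Lemma~\ref{l:23}, we have $F=\det(zI+uA+vB)$ with $A$ and $B$ real symmetric.
Since $F(z,1,0)=\prod_i(z+x_i)$, the eigenvalues of $A$ are the numbers $x_i\ge0$.
Similarly, those of $B$ are the numbers $y_i\ge0$.

Put $d=N+\alpha$.
For $i+j\le N$, the definition \eqref{:12b} and the Chu--Vandermonde formula give
\begin{align*}
L_d[(1-u)^i(1-v)^j]&=\sum_k\binom ik\binom jk\frac{(-1)^kk!}{[d]_k}\\
&={}_2F_1(-i,-j;-d;1)=\frac{[d-j]_i}{[d]_i}=w_d(i,j).
\end{align*}
Hence $L_d[F(z,u-1,v-1)]$ is the right-hand side of \eqref{:11b}, and \eqref{:41a} follows.
\end{proof}
\end{lemma}

\subsection{The range of the parameter}

\begin{proof}[Proof of Theorem~\ref{t:11}]
Let $\alpha>-1$ and $r=p\bx q$.
For $z\in\HH$, we apply Theorem~\ref{t:14} with $Z=zI-A-B$ to \eqref{:41a} and obtain $r(z)\ne0$.
Since $r$ has real coefficients, all its roots are real.
The weights in \eqref{:11b} are positive, so $r_k\ge0$ for all $k$, and $r$ has no negative root.
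Thus $r\in\nPN$.
The case $\alpha=-1$ follows because \eqref{:11b} is continuous in $\alpha$ at $-1$ and $\nPN$ is closed.

For the converse, put $d=N+\alpha$.
By assumption, either $d$ is a non-integer in $(0,N-1)$, or $d<0$.
In the first case, let $k=\lceil d\rceil\le N-1$, and take $p=z^{N-k}(z-1)^k$ and $q=z^{N-1}(z-1)$.
Then
\begin{align*}
r_{k+1}=w_N(k,1)\,w_d(k,1)=\frac{N-k}{N}\cdot\frac{d-k}{d}<0,
\end{align*}
so that $r\notin\nPN$.
In the second case, take $p=q=(z-1)^N$.
Then $r_1=2N$ and $r_2=N(N-1)(2-1/d)$.
The roots $z_1,\ldots,z_N$ of $r$ therefore satisfy
\begin{align*}
\sum_{i<j}(z_i-z_j)^2=(N-1)r_1^2-2Nr_2=\frac{2N^2(N-1)}{d}<0,
\end{align*}
and they cannot all be real.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:12}]
Necessity is clear.
Suppose that $Tz^N\in\nPN$, and let $1\le n\le N$.
The polynomial
\begin{align*}
p=Tz^n=\frac{D_\alpha^{N-n}Tz^N}{[N]_{N-n}[N+\alpha]_{N-n}}
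\end{align*}
is monic, and it belongs to $\nPn$ by Lemma~\ref{l:24}.
Form $\widehat p$ in degree $n$.
The operators $T$ and $\widehat p(D_\alpha)$ commute with $D_\alpha$ and agree on $z^n$.
The polynomials $D_\alpha^iz^n$ span all polynomials of degree at most $n$, so the two operators agree on this space.
By \eqref{:22a} and Theorem~\ref{t:11}, we obtain $Tq=p\boxplus_\alpha^nq\in\nPn$ for every $q\in\nPn$.
\end{proof}

\section{Inequalities associated with the Laguerre flow}\label{s:5}

\subsection{Hyperbolicity in the singular values}
In this subsection, we assume that $\alpha\ge-1$.
For $\sigma\in\R^N$, let $p_\sigma(z)=\prod_i(z-\sigma_i^2)$.
For $\xi=(\sigma,\tau)\in\R^{2N}$, put
\begin{align*}
G(z,\xi)=(p_\sigma\bx p_\tau)(z^2),\qquad\Phi(\xi)=s(p_\sigma\bx p_\tau).
\end{align*}
By \eqref{:11b}, the polynomial $G$ is homogeneous of degree $2N$ in $(z,\xi)$.
By Theorem~\ref{t:11}, its roots in $z$ are the real numbers $\pm\Phi_i(\xi)$.
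Hence, for any $\xi,\eta\in\R^{2N}$, Lemma~\ref{l:23} provides real symmetric $2N\times2N$ matrices $A$ and $B$ with
\begin{align}\label{:51a}
G(z,u\xi+v\eta)=\det(zI-uA-vB).
\end{align}
This way of transferring eigenvalue inequalities to hyperbolic polynomials is due to Gurvits \cite{Gur04}.

\begin{proof}[Proof of Theorem~\ref{t:15}]
Take $\xi=(s(p),0)$ and $\eta=(0,s(q))$ in \eqref{:51a}.
Since $z^N$ is the unit for $\bx$, the choices $(u,v)=(1,0)$, $(0,1)$ and $(1,1)$ give the three characteristic polynomials.
The inequalities \eqref{:13a} are those of Weyl and Lidskii for $A$ and $B$; see \cite[Chapter III]{Bha97}.
\end{proof}

The next lemma adapts the Jacobian estimate of \cite{GSS26}.
We write $|\cdot|$ for the Euclidean norm.

\begin{lemma}\label{l:51}
Let $\xi=(\sigma,\tau)$ be such that $p_\sigma\bx p_\tau$ is regular.
Then $\Phi$ is smooth near $\xi$, and its differential satisfies $|d\Phi_\xi(\eta)|\le|\eta|$ for all $\eta\in\R^{2N}$.
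\begin{proof}
Smoothness follows from the implicit function theorem.
Put $\phi(t)=\Phi(\xi+t\eta)$.
By \eqref{:51a}, the sum $\phi_1(t)+\cdots+\phi_k(t)$ is the sum of the $k$ largest eigenvalues of $A+tB$.
It is therefore convex in $t$, by Ky Fan's maximum principle.
With $\phi_{N+1}=0$, summation by parts gives, at $t=0$,
\begin{align}\label{:51b}
\sum_{i=1}^N\phi_i\phi_i''=\sum_{k=1}^N(\phi_k-\phi_{k+1})(\phi_1+\cdots+\phi_k)''\ge0.
\end{align}
By \eqref{:11b}, the sum of the roots is additive under $\bx$, so that $|\phi(t)|^2=|\xi+t\eta|^2$.
Differentiating twice, we obtain $|\phi'|^2+\sum_i\phi_i\phi_i''=|\eta|^2$.
Together with \eqref{:51b}, this proves the lemma.
\end{proof}
\end{lemma}

\subsection{The Laguerre flow}
From now on, we assume that $\alpha>-1$.
Let $T_t=e^{-tD_\alpha}$ act on $\PN$.
By \eqref{:22a}, we have
\begin{align}\label{:52a}
(T_{t}p)\bx(T_{t'}q)=T_{t+t'}(p\bx q).
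\end{align}
As long as $P=T_tp$ is regular, its roots move according to
\begin{align}\label{:52b}
\dot x_i=\frac{D_\alpha P(x_i)}{P'(x_i)}=\alpha+1+\sum_{j\ne i}\frac{2x_i}{x_i-x_j}.
\end{align}
This is the equation of the Laguerre process in \cite{BuK25b} with the noise removed.
Put $\kappa=N(N+\alpha)$.
From \eqref{:52b}, we obtain $\FI(T_tp)=\sum_i\dot x_i^2/x_i$ and
\begin{align}\label{:52c}
\Big|\frac d{dt}s(T_tp)\Big|^2=\frac{\FI(T_tp)}4,\qquad
\frac d{dt}\log\EP(T_tp)=\frac{\FI(T_tp)}\kappa.
\end{align}
Note that $\FI>0$, because $\sum_i\dot x_i=\kappa>0$.

\begin{lemma}\label{l:52}
For any $p\in\nPN$ and $t>0$, the polynomial $T_tp$ is regular.
Furthermore,
\begin{align}\label{:52d}
\lim_{t\to\infty}\frac{\EP(T_tp)}t=\EP(T_1z^N)>0.
\end{align}
\begin{proof}
We have $T_tz^N=(-t)^NN!\,L_N^{(\alpha)}(z/t)$, which is regular since $\alpha>-1$.
Thus $T_tp=p\bx T_tz^N$ belongs to $\nPN$.
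Moreover,
\begin{align*}
t^{-N}(T_tp)(tz)=T_1\big[t^{-N}p(t\,\cdot)\big](z)\longrightarrow T_1z^N\qquad(t\to\infty).
\end{align*}
Since $\EP$ is continuous and homogeneous of degree one in the roots, this gives \eqref{:52d}.

The product of the discriminant and the constant term of $T_tp$ is a polynomial in $t$, and it is not identically zero by \eqref{:52d}.
Hence the continuous function $\EP(T_tp)$ has finitely many zeros on $[0,\infty)$.
By \eqref{:52c}, it increases on every interval where it is positive.
It therefore has no zero in $(0,\infty)$.
\end{proof}
\end{lemma}

\begin{lemma}\label{l:53}
Suppose that $p$, $q$ and $r=p\bx q$ are regular.
Then, for any $a,b>0$, we have
\begin{align*}
(a+b)^2\FI(r)\le a^2\FI(p)+b^2\FI(q).
\end{align*}
\begin{proof}
By \eqref{:52a}, we have $\Phi(s(T_{at}p),s(T_{bt}q))=s(T_{(a+b)t}r)$.
We differentiate this identity at $t=0$ and apply Lemma~\ref{l:51} and \eqref{:52c}.
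\end{proof}
\end{lemma}

It remains to integrate this inequality along the flow, by the classical argument of Stam and Blachman \cite{Bla65}.

\begin{proof}[Proof of Theorem~\ref{t:16}]
By continuity, it suffices to prove \eqref{:13b} for regular $p$ and $q$.
Let $r=p\bx q$, and let $f$ and $g$ solve
\begin{align*}
f'=\EP(T_fp),\qquad g'=\EP(T_gq),\qquad f(0)=g(0)=0.
\end{align*}
By \eqref{:52c} and Lemma~\ref{l:52}, the right-hand sides are smooth, positive, increasing and of linear growth.
Hence $f$ and $g$ are defined on $[0,\infty)$ and tend to infinity.
For $t>0$, put
\begin{align*}
a=\EP(T_fp),\qquad b=\EP(T_gq),\qquad c=\EP(T_{f+g}r).
\end{align*}
The three polynomials here are regular, and the third is the convolution of the first two by \eqref{:52a}.
From \eqref{:52c} and Lemma~\ref{l:53}, we obtain
\begin{align*}
\frac d{dt}\log\frac{a+b}c=\frac{a^2\FI(T_fp)+b^2\FI(T_gq)-(a+b)^2\FI(T_{f+g}r)}{\kappa(a+b)}\ge0.
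\end{align*}
By \eqref{:52d}, the ratios $a/f$, $b/g$ and $c/(f+g)$ have the same positive limit, so $(a+b)/c\to1$ as $t\to\infty$.
Therefore $a+b\le c$ for all $t>0$, and letting $t\to0$ gives \eqref{:13b}.

A polynomial in $\nPN$ is regular if and only if its entropy power is positive, so the assertion on regularity follows from \eqref{:13b}.
Lemma~\ref{l:53} with $a=1/\FI(p)$ and $b=1/\FI(q)$ now yields \eqref{:13c}.
Finally, both $\EP(T_tz^N)$ and $1/\FI(T_tz^N)$ are proportional to $t$.
The assertion on equality therefore follows from \eqref{:52a}.
\end{proof}

\end{document}
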